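\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mP}{\mathbb{P}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\title{A short proof of Hilbert irreducibility for algebraic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be a covering of curves with alternating or symmetric monodromy and
many branch points. Kadets and Neftin proved that, with finitely many exceptions,
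a fiber of $\phi$ above a point $P$ of low degree is irreducible unless it
contains a $k(P)$-rational point. We give a short proof, with a better bound on
the degree, from Faltings' theorem and the Hodge index theorem. It uses no
gonality estimates and treats factors of all degrees at once. The same method
gives their theorem on Galois groups of fibers, with no hypothesis on the genus
and without the classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

By Hilbert's irreducibility theorem, a covering $\phi\colon X\to\mP^1$ over a
number field has irreducible fibers above most rational points. Kadets and Neftin
\cite{KN} asked when ``most'' can be improved to ``all but finitely many'',
simultaneously for all points of a given degree $d$. One must first discard the
images of the degree $d$ points of $X$, whose fibers are visibly reducible.

Fix a finitely generated field $k$ of characteristic $0$, and write $|X|_d$ for
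the set of closed points of degree $d$ on a curve $X/k$. We prove the main theorem
of \cite{KN} in the following form.

\begin{thm}\label{thm:main}
Let $X/k$ be a curve of genus $g$, and let $\phi\colon X\to\mP^1_k$ be a covering
of degree $\ell\geqslant\max\{2g,6\}$ with monodromy group $A_\ell$ or $S_\ell$
and with $b$ branch points. If $d<(b-11)/5$, then only finitely many points
$P\in|\mP^1_k|_d\setminus\phi(|X|_d)$ have a reducible fiber.
\end{thm}

In \cite[Theorem 1.2]{KN} this is proved in the smaller range
$d<\min\{b/6-3,(\ell-2)/3\}$. Both statements are special cases of results over an
arbitrary base curve, and our Theorem~\ref{thm:general} contains the corresponding
\cite[Theorem 3.10]{KN}.

One can also ask for the Galois group of the fiber. A further elementary argument,
not needed for Theorem~\ref{thm:main}, gives the following.

\begin{thm}\label{thm:galois}
Let $\phi\colon X\to X_0$ be a covering of curves over $k$ of degree
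$\ell\geqslant 6$ with monodromy group $A_\ell$ or $S_\ell$ and with $b$ branch
points. Let $d\leqslant b/16$. For all but finitely many $P\in|X_0|_d$, the Galois
group of $\phi^{-1}(P)$ over $k(P)$ is $A_\ell$ or $S_\ell$ if
$P\notin\phi(|X|_d)$, and is $A_{\ell-1}$ or $S_{\ell-1}$ if $P\in\phi(|X|_d)$.
\end{thm}

This contains \cite[Theorem 1.3]{KN}, which also assumes, among other things, that
$X_0=\mP^1$, $\ell\geqslant 3g$ and $d\leqslant(\ell-4)/3$. The proof there uses
bounds of Burness and Guralnick \cite{BG} that depend on the classification of
finite simple groups; a version avoiding the classification is given for
$\ell\geqslant 7900$. We do not treat the results of \cite{KN} on other monodromy
groups.

\subsection{Sketch of the main argument}
The arithmetic enters through one inequality. If a covering $\psi\colon Y\to Z$
preserves the residue fields of infinitely many points of degree at most $e$, then
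its ramification divisor satisfies
\begin{equation}\label{eq:intro}
\deg R_\psi\leqslant 2e\deg\psi .
\end{equation}
We prove this by a computation with intersection numbers on a product of two
curves. It remains to find a covering $\psi$ for which \eqref{eq:intro} is strong.

Take for example $\phi\colon\mP^1\to\mP^1$ of degree $\ell$ with $2\ell-2$ simple
branch points. Suppose that for infinitely many $P$ of degree $d$ the fiber has a
quadratic factor, with roots $x,y$. Then $x$ has degree at most $2d$, and
$y\in k(x)$. Thus the projection $(x,y)\mapsto x$ from the curve
$\{\phi(x)=\phi(y),\ x\neq y\}$ preserves the residue field of $(x,y)$. This
projection has degree $\ell-1$ and $(2\ell-2)(\ell-2)$ ramification points, so
\eqref{eq:intro} gives $d\geqslant(\ell-2)/2$.

A factor of degree $m$ is no harder, because over $k(P)$ any one of its roots is
determined by the unordered set of the other $m-1$. We apply \eqref{eq:intro} to
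the map that forgets one root.

\subsection{Related work}
Kadets and Neftin bound the gonality of the curve of ordered $m$-tuples in the
fibers of $\phi$ by induction on $m$. They pass from gonality to low degree points
by a theorem of Abramovich--Harris \cite{AH} and Frey \cite{Frey}, which loses a
factor of two. For $m=2$ they recover this factor by a case analysis based on the
genus bound of Kadets and Vogt \cite{KV}, and they compare the remaining $m$ by a
unimodality lemma. These results on low degree points rest on Faltings' theorem.
We use Faltings' theorem directly and need none of the other steps. We do take two
ideas from \cite[Lemma 3.4 and Theorem 3.7]{KN}: that most branch cycles have many
fixed points, and that a map forgetting one root ramifies above tuples of fixed
points.

Inequality \eqref{eq:intro} is not new. Over number fields it is due to Vojta
\cite[Corollary 0.3]{Vojta} for $Z=\mP^1$ and to Song and Tucker
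\cite[Proposition 2.3]{ST} in general. It is deduced there from Vojta's height
inequality by comparing the arithmetic discriminants of a point and its image.
Kadets and Neftin extend it to finitely generated fields by specialization
\cite[Appendix B]{KN}. They apply it only to maps from resolvent curves to the base
curve, which gives irreducibility for $d<b/(2\ell)$ \cite[Theorem 1.7]{KN}. Our
main observation is that it also applies to a map between two resolvent curves.

Our proof of \eqref{eq:intro} is a geometric counterpart of the comparison of
discriminants, with the nonnegativity of a self-intersection number in place of
Vojta's height inequality. It starts from the familiar dichotomy between pencils
and abelian families of divisors \cite{AH,Frey,VV}, which is also used in
\cite[Appendix B]{KN}. For a pencil it reduces to the usual proof of the
Castelnuovo--Severi genus bound on a product surface; see \cite{MT}.

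\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and states the results that we quote.
Section~\ref{sec:ineq} proves \eqref{eq:intro}, and Section~\ref{sec:sets} deduces
Theorem~\ref{thm:main}. Section~\ref{sec:galois} proves Theorem~\ref{thm:galois}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
A \emph{curve} is smooth, projective and integral, but not necessarily
geometrically integral. A \emph{covering} is a finite morphism $\psi$ of curves,
and $R_\psi$ is its ramification divisor. Degrees of points and divisors are taken
over $k$, and branch points are counted over $\kbar$. For $x\in S_\ell$, let $f(x)$
be the number of fixed points of $x$, and let $\ind(x)$ be the sum of $r-1$ over
its cycle lengths $r$. Since $r-1\geqslant r/2$ for $r\geqslant2$,
\begin{equation}\label{eq:ind}
\ind(x)\geqslant(\ell-f(x))/2 .
\end{equation}

\subsection{Resolvent curves}
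Let $\phi\colon X\to X_0$ be a covering of degree $\ell$. Its \emph{monodromy
group} $G\leqslant S_\ell$ is the group of its Galois closure $\tilde X\to X_0$.
A transitive $G$-set $\Omega\cong G/M$ defines the \emph{resolvent curve}
$X_\Omega=\tilde X/M$, and a map $\Omega\to\Omega'$ of transitive $G$-sets defines
a covering $X_\Omega\to X_{\Omega'}$ of degree $\#\Omega/\#\Omega'$. We use two
standard descriptions of fibers, both compatible with such maps.

\begin{itemize}
\item[(a)] Let $P$ be a closed point of $X_0$ outside the branch locus, and let
$H_P\leqslant G$ be a decomposition group, that is, the Galois group of
$\phi^{-1}(P)$ over $k(P)$. The closed points of $X_\Omega$ above $P$ correspond
to the orbits of $H_P$ on $\Omega$. An orbit of length $r$ gives a point of degree
$r\deg P$.
\item[(b)] Let $p\in X_0(\kbar)$, and let $\gamma_p\in G$ be a \emph{branch cycle},
that is, a generator of an inertia group above $p$. The points of
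$X_\Omega(\kbar)$ above $p$ correspond to the cycles of $\gamma_p$ on $\Omega$,
and the ramification indices over $X_0$ are the cycle lengths.
\end{itemize}

The branch locus is finite, so we always assume that $P$ lies outside it.

\subsection{Abelian varieties and surfaces}
The one deep result that we use is the following. The group $J(k)$ in it is
finitely generated by \cite{LN}; see \cite{Mazur} for the passage from number
fields to general $k$.

\begin{thm}[Faltings \cite{Faltings}]\label{thm:faltings}
Let $J/k$ be an abelian variety and let $\Sigma\subset J(k)$. Every irreducible
component of the Zariski closure of $\Sigma$ in $J_{\kbar}$ is a translate of an
abelian subvariety.
\end{thm}

We also need two textbook facts over $\kbar$. For an effective divisor $E$ on a
smooth projective surface with canonical class $K$, the adjunction formula reads
\begin{equation}\label{eq:adj}
E\cdot(E+K)=-2\chi(\calO_E).
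\end{equation}
For a divisor $E$ on a product of curves $C\times Z$, the Hodge index theorem gives
\begin{equation}\label{eq:hodge}
E^2\leqslant 2\,\bigl(E\cdot(\{c\}\times Z)\bigr)\,\bigl(E\cdot(C\times\{z\})\bigr).
\end{equation}
See \cite[Chapter V, Exercises 1.3 and 1.9]{Hartshorne}.

\section{Residue fields and ramification}\label{sec:ineq}

In this section we prove \eqref{eq:intro}. The first step is to place one of the
given points in a family of divisors over a homogeneous base.

\begin{lem}\label{lem:family}
Let $Y/k$ be a geometrically integral curve and let $\calS\subset|Y|_e$ be
infinite. Over $\kbar$ there exist a variety $A$, which is $\mP^1$ or a nonzero
abelian variety, a dense open set $U\subset A$, and an injective morphism
$U\to\Sym^eY$, $a\mapsto D_a$, whose image contains a member of $\calS$.
\end{lem}

\begin{proof}
Regard the members of $\calS$ as divisors. If one of them moves in a pencil, take
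$A=U$ to be that pencil. Otherwise their classes in $\Pic^e_Y$ are distinct, and
their differences are $k$-points of the Jacobian. By Theorem~\ref{thm:faltings},
the closure of this set of classes has a component $A$ which is a translate of a
nonzero abelian subvariety. It lies in the image of the Abel--Jacobi map
$\Sym^eY\to\Pic^e_Y$, since that image is closed. The Abel--Jacobi map is an
isomorphism over the open part of its image where $h^0=1$. Take $U$ to be the
intersection of $A$ with this open part, and take the inverse map.
\end{proof}

\begin{lem}\label{lem:nef}
Over $\kbar$, let $Y$ be a curve and let $A$ be $\mP^1$ or an abelian variety.
Then every effective divisor $I$ on $A\times Y$ is nef.
\end{lem}

\begin{proof}
We may assume that $I$ is prime. A fiber $A\times\{y\}$ is nef, so we may assume
that $I$ contains no such fiber. A connected algebraic group, $\mathrm{PGL}_2$ or
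$A$ itself, acts transitively on $A$. Hence any given point of $A\times Y$ lies
outside some translate of $I$, and so no irreducible curve lies in all the
translates. As these are numerically equivalent to $I$, the lemma follows.
\end{proof}

\begin{prop}[Vojta, Song--Tucker]\label{prop:key}
Let $\psi\colon Y\to Z$ be a covering of degree $n$ over $k$. If infinitely many
closed points $Q\in Y$ satisfy $\deg Q=\deg\psi(Q)\leqslant e$, then
$\deg R_\psi\leqslant 2en$.
\end{prop}

\begin{proof}
Decreasing $e$, we may assume that infinitely many of these points have degree
exactly $e$. We may also assume that $Y$ and $Z$ are geometrically integral.
Indeed, replacing $k$ by the field of constants of $Z$ divides $\deg R_\psi$ and
$e$ by the same number. If $L$ is then the field of constants of $Y$, passing to
the covering $Y\to Z_L$ over $L$ divides each of $\deg R_\psi$, $e$ and $n$ by
$[L:k]$, which only strengthens the claim.

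Apply Lemma~\ref{lem:family} to the points $Q$, and work over $\kbar$ from now on.
The equality $\deg Q=\deg\psi(Q)$ says that $\psi_*Q$ consists of $e$ distinct
points. This is an open condition on $\Sym^eY$, so after shrinking $U$ it holds
for every $\psi_*D_a$. Let $I\subset A\times Y$ be the closure of the divisor
$\{(a,y): a\in U,\ y\in D_a\}$. Each component of $I$ dominates $A$, so the closed
set of $a\in A$ with $\{a\}\times Y\subset I$ has codimension at least $2$. By
Bertini's theorem there is a smooth projective curve $C\subset A$ that avoids this
set and meets $U$; if $\dim A=1$, then $C=A$.

Let $E$ be the restriction of $I$ to $C\times Y$. It is finite of degree $e$ over
$C$, and it is reduced because its general fiber $D_c$ is. Since the divisors
$D_c$ vary, the number $h=E\cdot(C\times\{y\})$ is positive. By
Lemma~\ref{lem:nef},
\[
E^2=I\cdot E\geqslant0 .
\]

Put $\Psi=\mathrm{id}\times\psi\colon C\times Y\to C\times Z$ and $E'=\Psi_*E$.
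The map $\Psi$ is injective on the part of $E$ above $C\cap U$. Hence $E'$ is
reduced and $E\to E'$ is finite and birational. So $\calO_{E'}$ is a subsheaf of
$\Psi_*\calO_E$ with quotient of finite length, and
$\chi(\calO_{E'})\leqslant\chi(\calO_E)$. By \eqref{eq:adj} this means
\[
E^2+E\cdot K_{C\times Y}\leqslant (E')^2+E'\cdot K_{C\times Z}.
\]
We have $K_{C\times Y}=\Psi^*K_{C\times Z}+C\times R_\psi$, so the projection
formula gives $E\cdot K_{C\times Y}=E'\cdot K_{C\times Z}+h\deg R_\psi$. It also
gives $E'\cdot(\{c\}\times Z)=e$ and $E'\cdot(C\times\{z\})=nh$. Together with
\eqref{eq:hodge}, we obtain
\[
h\deg R_\psi\;\leqslant\;E^2+h\deg R_\psi\;\leqslant\;(E')^2\;\leqslant\;2enh .
\]
Dividing by $h$ completes the proof.
\end{proof}

\section{Irreducibility and the action on sets}\label{sec:sets}

Let $\phi\colon X\to X_0$ be a covering over $k$ of degree $\ell\geqslant6$ with
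monodromy group $G=A_\ell$ or $S_\ell$. We measure its ramification as follows.

\begin{defn}
A branch point $p\in X_0(\kbar)$ is \emph{light} if $f(\gamma_p)>\ell/2$, and
\emph{heavy} otherwise. Put
\[
\beta(\phi)=\frac1{4(\ell-1)}\sum_{p\text{ light}}f(\gamma_p)\ind(\gamma_p).
\]
\end{defn}

\begin{thm}\label{thm:general}
For all but finitely many closed points $P\in X_0$ of degree less than
$\beta(\phi)$, the fiber $\phi^{-1}(P)$ is either irreducible or the union of two
closed points, of degrees $1$ and $\ell-1$ over $k(P)$.
\end{thm}

\begin{proof}
If the fiber above $P$ has neither form, then $H_P$ has two fixed points or two
orbits of length at least $2$. In both cases $H_P$ preserves a set
$S\subset\{1,\dots,\ell\}$ whose size $m$ satisfies $2\leqslant m\leqslant\ell/2$.
Suppose that this happens, with the same $m$, for infinitely many $P$ of the same
degree $d$. We must show that $d\geqslant\beta(\phi)$.

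Let $\Omega'$ be the set of $(m-1)$-element subsets $T\subset\{1,\dots,\ell\}$,
and let $\Omega$ be the set of pairs $(T,s)$ with $T\in\Omega'$ and $s\notin T$.
The group $G$ is transitive on both. Forgetting $s$ defines a covering
\[
\psi\colon X_\Omega\to X_{\Omega'},\qquad \deg\psi=\ell-m+1\leqslant\ell-1 .
\]
We bound $\deg R_\psi$ from both sides.

Given $P$ and $S$ as above, choose $s\in S$ and put $T=S\setminus\{s\}$. An element
of $H_P$ preserves $T$ if and only if it fixes $s$. So the $H_P$-orbits of
$(T,s)$, of $T$ and of $s$ have the same length, which is at most $m$. By (a),
there is a point $Q\in X_\Omega$ above $P$ with
$\deg Q=\deg\psi(Q)\leqslant md$. Proposition~\ref{prop:key} therefore gives
\begin{equation}\label{eq:upper}
\deg R_\psi\leqslant 2m(\ell-1)\,d .
\end{equation}

Now let $p$ be a light branch point and put $f=f(\gamma_p)$, so that
$f\geqslant m+1$. By (b), each set $T$ of $m-1$ fixed points of $\gamma_p$ gives a
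point of $X_{\Omega'}(\kbar)$ that is unramified over $p$. The ramification
indices of $\psi$ above this point are the cycle lengths of $\gamma_p$ on the
complement of $T$, so they contribute $\ind(\gamma_p)$ to $\deg R_\psi$. The
number of such $T$ is
\[
\binom f{m-1}\geqslant\frac{mf}2 .
\]
Indeed, equality holds for $m=2$, and for $3\leqslant m\leqslant f-1$ the left
side is at least $\binom f2\geqslant mf/2$. Summing over the light branch points
gives
\begin{equation}\label{eq:lower}
\deg R_\psi\geqslant\frac m2\sum_{p\text{ light}}f(\gamma_p)\ind(\gamma_p)
=2m(\ell-1)\,\beta(\phi).
\end{equation}
By \eqref{eq:upper} and \eqref{eq:lower}, we have $d\geqslant\beta(\phi)$.
\end{proof}

Let $b_{\mathrm{light}}$ and $b_{\mathrm{heavy}}$ be the numbers of light and heavy
branch points. At a light branch point $f=f(\gamma_p)$ satisfies
$2\leqslant f\leqslant\ell-2$, so \eqref{eq:ind} gives
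$f\ind(\gamma_p)\geqslant f(\ell-f)/2\geqslant\ell-2$. As $\ell\geqslant6$, it
follows that
\begin{equation}\label{eq:light}
\beta(\phi)\geqslant\frac{\ell-2}{4(\ell-1)}\,b_{\mathrm{light}}
\geqslant\frac{b_{\mathrm{light}}}5 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $b>0$. Then $X$ is geometrically integral, because $\phi$ is
indecomposable and is not an extension of constants. The Riemann--Hurwitz formula
gives $\sum_p\ind(\gamma_p)=2\ell+2g-2<3\ell$. By \eqref{eq:ind}, a heavy branch
point contributes at least $\ell/4$ to this sum. Hence
$b_{\mathrm{heavy}}\leqslant11$, and \eqref{eq:light} gives
$\beta(\phi)\geqslant(b-11)/5$. Now apply Theorem~\ref{thm:general}, noting that a
fiber of the second form above $P\in|\mP^1_k|_d$ forces $P\in\phi(|X|_d)$.
\end{proof}

\begin{rem}
In \cite[Theorem 3.10]{KN} one is given $N\leqslant2(\ell-2)$ branch points, each
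with at least $\lceil(1-\epsilon)\ell\rceil\geqslant\ell/2+1$ unramified
preimages. The conclusion is that of Theorem~\ref{thm:general}, for degrees less
than $N(1-\epsilon)/4$. These branch points are light, so
$\beta(\phi)\geqslant N(1-\epsilon)/4$. Thus Theorem~\ref{thm:general} implies that
result, and the upper bound on $N$ is unnecessary.
\end{rem}

\begin{rem}
On a fixed curve, an indecomposable rational function of sufficiently large degree
with at least $7$ branch points has alternating or symmetric monodromy
\cite[Theorem 1.1]{NZ}. With this input, which Kadets and Neftin use in the same
way, Theorem~\ref{thm:main} gives the statement for $d<b/7-2$ in the abstract of
\cite{KN}.
\end{rem}

\section{Galois groups of fibers}\label{sec:galois}

We keep the notation of Section~\ref{sec:sets}. For a transitive $G$-set $\Omega$
and $x\in G$, let $\mu_\Omega(x)$ be the proportion of the points of $\Omega$ that
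$x$ moves. By (b), the ramification divisor of $X_\Omega\to X_0$ has degree at
least $\frac12\#\Omega\sum_p\mu_\Omega(\gamma_p)$. So if $H_P$ fixes a point of
$\Omega$ for infinitely many $P\in|X_0|_d$, then (a) and
Proposition~\ref{prop:key} give
\begin{equation}\label{eq:mu}
\sum_p\mu_\Omega(\gamma_p)\leqslant4d .
\end{equation}
Proposition~\ref{prop:key} is applied in the same way in \cite[Corollary 4.7]{KN},
together with the bounds of \cite{BG}. For our purposes two elementary estimates
suffice. The second uses commutators of small support, a classical device found in
the work of Bochert \cite{Bochert}.

\begin{lem}\label{lem:sets}
Let $\Omega$ be the set of $m$-element subsets of $\{1,\dots,\ell\}$, where
$0<m<\ell$. If $x\in G$ and $f(x)\leqslant\ell/2$, then
$\mu_\Omega(x)\geqslant3/8$.
\end{lem}

\begin{proof}
Choose $S\in\Omega$, $s\in S$ and $t\notin S$ uniformly at random, and obtain $S'$
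from $S$ by exchanging $s$ for $t$. Then $S'$ is also uniformly distributed, so $x$
preserves both $S$ and $S'$ with probability at least $1-2\mu_\Omega(x)$. In that
event $x$ fixes $s$ and $t$, which has probability
$f(x)(f(x)-1)/(\ell(\ell-1))\leqslant1/4$.
\end{proof}

\begin{lem}\label{lem:trans}
Let $H\leqslant G$ act transitively on a set $\Delta\subset\{1,\dots,\ell\}$ and
trivially on its complement. Suppose that $H$ does not contain $\Alt(\Delta)$, and
let $\Omega=G/H$. Then $\mu_\Omega(x)\geqslant9/32$ for every $x\neq1$ in $G$.
\end{lem}

\begin{proof}
Call a set $B\subset\{1,\dots,\ell\}$ \emph{full} if $\#B\geqslant3$ and
$\Alt(B)\leqslant H$. The union of two intersecting full sets is full, because a
transitive group generated by $3$-cycles is alternating. So the maximal full sets
are pairwise disjoint proper subsets of $\Delta$, permuted by $H$. By transitivity,
each has at most $\ell/2$ elements. Hence at most $1/16$ of all $5$-element sets
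are full.

Let $F$ be a $5$-element set. The group $\Alt(F)$ fixes the coset $\sigma H$ if and
only if $\sigma^{-1}F$ is full. Since $G$ is transitive on $5$-element sets, at
least $15/16$ of the points of $\Omega$ lie in nontrivial $\Alt(F)$-orbits. Each
such orbit maps onto one of the primitive $A_5$-sets, which have $5$, $6$ and $10$
points. In each of these three, a nonidentity element fixes at most two points.
Therefore every $z\neq1$ in $\Alt(F)$ satisfies
\[
\mu_\Omega(z)\geqslant\frac{15}{16}\cdot\frac35=\frac9{16}.
\]

Given $x\neq1$, choose $a$ with $xa\neq a$ and $c\notin\{a,xa,x^2a\}$. Let $y\in G$
be the $3$-cycle $(a,\,xa,\,c)$. Then $xyx^{-1}=(xa,\,x^2a,\,xc)$ differs from $y$
at $xa$. So $z=xyx^{-1}y^{-1}$ is a nonidentity even permutation that moves at most
five points. Since $z$ is the product of $x$ and a conjugate of $x^{-1}$, we get
$2\mu_\Omega(x)\geqslant\mu_\Omega(z)\geqslant9/16$.
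\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:galois}]
Let $H\leqslant G$ occur as $H_P$ for infinitely many $P\in|X_0|_d$. Suppose first
that the orbit lengths of $H$ are neither $(\ell)$ nor $(1,\ell-1)$.
Theorem~\ref{thm:general} and \eqref{eq:light} give
$b_{\mathrm{light}}\leqslant5d$. As $H$ is intransitive, Lemma~\ref{lem:sets} and
\eqref{eq:mu} give $b_{\mathrm{heavy}}\leqslant32d/3$. Then
$b\leqslant47d/3<16d$, contrary to the hypothesis.

So $H$ has an orbit $\Delta$ of length $\ell$ or $\ell-1$. If $H$ did not contain
$\Alt(\Delta)$, then Lemma~\ref{lem:trans} and \eqref{eq:mu} would give
$b\leqslant128d/9<16d$. Hence $H$ is the alternating or symmetric group on
$\Delta$. Finally, by (a), the group $H_P$ has a fixed point exactly when
$P\in\phi(|X|_d)$.
\end{proof}

\end{document}
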